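\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Non-free Lie algebras of cohomological dimension one\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that over every field of characteristic two there is a Lie algebra of cohomological dimension one that is not free. This answers a question of Bourbaki in the one positive characteristic left open by Mikhalev, Umirbaev and Zolotykh. More generally, over any field of positive characteristic and for all $d\geq r\geq 2$, we construct a finitely presented Lie algebra that needs exactly $d$ generators and whose enveloping algebra is free associative of rank $r$. The examples are obtained by adding $p$-th powers to one generator of a free Lie algebra. We give an exact formula for the number of generators of these twisted algebras and decide which of them are free.
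\end{abstract}

\section{Introduction}

By the theorem of Stallings and Swan \cite{Stallings,Swan}, a group of cohomological dimension one is free. Free Lie algebras resemble free groups in many respects. They have cohomological dimension one, and their subalgebras are free by work of Shirshov and Witt \cite{Shirshov,Witt}. Bourbaki asked whether the resemblance extends to the Stallings--Swan theorem \cite[Ch.~II, \S2, footnote to Exercice~9]{Bourbaki}: is every Lie algebra of cohomological dimension one free? The answer is yes for positively graded Lie algebras, and Feldman proved that it is yes for Lie algebras with two generators \cite{Feldman}. In 1994, Mikhalev, Umirbaev and Zolotykh found a counterexample over fields of characteristic $p>2$ \cite{MUZ94,MUZ96}. Their Lie algebra has three generators and one relation, and its enveloping algebra is free associative of rank two. Characteristics zero and two were left open; see \cite{Zusmanovich} for an account of the problem.

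\smallskip

The difficulty with such examples lies in proving that they are not free. If $U(L)$ is a free associative algebra, then $L$ has the same modules and the same cohomology as a free Lie algebra, so no invariant of $U(L)$ can help. One has to use the position of $L$ inside $U(L)$. In characteristic $p$, the primitive elements of $U(L)$ include the $p$-th powers of elements of $L$, and these lie outside $L$. We keep track of these powers while simplifying a generating set, and show that removing a power $c^{p^n}$ forces $c$ itself to appear among the generators. The argument works in the same way at every prime. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic $p>0$, and let $r\geq 2$ and $m\geq 0$ be integers. There is a Lie algebra $L_{r,m}$ over $k$ with the following properties.
\begin{enumerate}
\item The enveloping algebra $U(L_{r,m})$ is free associative of rank $r$. In particular, $L_{r,m}$ has cohomological dimension one.
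\item It has a presentation with $r+m$ generators and $m$ relations, and it cannot be generated by fewer than $r+m$ elements.
\item It is not free if $m\geq 1$.
\end{enumerate}
In particular, over any field of characteristic two, the Lie algebra
\begin{equation}\label{eq:char2}
\bigl\langle\, t,y,c \ \big|\ [t,y]=c+[c,[c,y]]\,\bigr\rangle
\end{equation}
has cohomological dimension one and is not free.
\end{theorem}

Thus Bourbaki's question has a negative answer in every positive characteristic. We make no claim about characteristic zero, where the construction has no counterpart.

For odd $p$, the algebra $L_{2,1}$ is the example of \cite{MUZ94,MUZ96}. The substitution that makes its enveloping algebra free is due to those authors, and \eqref{eq:char2} is their presentation read at $p=2$. Our contribution is the lower bound on the number of generators. It proves non-freeness in characteristic two. At every prime, it also shows that the gap between the numbers of generators of $L$ and of the free algebra $U(L)$, which is one in their example, can be arbitrarily large. The proof builds on the leading term method of Shirshov \cite{Shirshov}, which was adapted to restricted Lie algebras by Kukin \cite{Kukin} and by Bryant, Kov\'acs and St\"ohr \cite{BKS}.

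\subsubsection*{Structure of the article}

Section~\ref{sec:twists} defines the Frobenius twists of a free Lie algebra and computes their enveloping algebras. Section~\ref{sec:generators} determines how many generators a twist needs. In Section~\ref{sec:applications}, we deduce Theorem~\ref{thm:main} and draw some further consequences.

\subsubsection*{Notation and conventions}

Throughout, $k$ is an arbitrary field of characteristic $p>0$. Lie brackets are alternating, so $[u,u]=0$ also when $p=2$. Associative algebras and their subalgebras are unital. We write $d(L)$ for the least number of generators of a Lie algebra $L$, and $\gamma_nL$ for the terms of its lower central series. The cohomological dimension of $L$ is the projective dimension of the trivial $U(L)$-module $k$. We abbreviate Poincar\'e--Birkhoff--Witt to PBW.

In an associative $k$-algebra, left and right multiplication by an element $u$ commute. Hence
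\begin{equation}\label{eq:ad}
\ad\bigl(u^{p^e}\bigr)=(\ad u)^{p^e}\qquad\text{for all } e\geq 0.
\end{equation}

\section{Frobenius twists of a free Lie algebra}\label{sec:twists}

In this section, we construct the Lie algebras that we study. We begin by writing the free associative algebra in a form that singles out one generator.

\smallskip

Fix $r\geq 2$ and a set $Y$ of $r-1$ letters, one of which is called $y$. Let $V$ be the vector space with basis $\{w_i \mid w\in Y,\ i\geq 0\}$, and let $\partial$ be the endomorphism of $V$ given by $\partial w_i=w_{i+1}$. Then $V$ is a free $k[\partial]$-module of rank $r-1$. Let $T$ be the tensor algebra of $V$, and let $N\subseteq T$ be the Lie subalgebra generated by $V$. Thus $N$ is the free Lie algebra on $V$, and $T=U(N)$.

Extend $\partial$ to a derivation of $T$, and form the Ore extension
\[
A=T[x;\partial]=\bigoplus_{i\geq 0}Tx^i,\qquad [x,u]=\partial u\quad\text{for } u\in T.
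\]
The algebra $A$ has generators $x$ and $w_i$, subject only to the relations $w_{i+1}=[x,w_i]$. Therefore $A$ is the free associative algebra on the $r$ elements $x$ and $w_0$, for $w\in Y$. The Lie subalgebra that they generate is
\[
F=kx\oplus N,
\]
and it is free of rank $r$. We write $I$ for the ideal of $A$ generated by these $r$ elements.

\begin{definition}\label{def:twist}
Let $\bc=(c_1,\ldots,c_n)$ be a finite, possibly empty, sequence of elements of $V$, and put
\[
t_{\bc}=x+c_1^{\,p}+c_2^{\,p^2}+\cdots+c_n^{\,p^n}\in A.
\]
The \emph{Frobenius twist} of $F$ by $\bc$ is the subspace $L_{\bc}=kt_{\bc}\oplus N$ of $A$. For the sequence $\bc=(y_1,\ldots,y_m)$, we denote it by $L_{r,m}$.
\end{definition}

The subspace $L_{\bc}$ is a Lie subalgebra of $A$. Indeed, for $u\in N$, formula \eqref{eq:ad} gives
\begin{equation}\label{eq:action}
[t_{\bc},u]=\partial u+\sum_{j=1}^n(\ad c_j)^{p^j}(u)\ \in N.
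\end{equation}
The empty sequence gives back $F$. Twisting does not change the enveloping algebra, as we check next.

\begin{proposition}\label{prop:envelope}
The inclusion $L_{\bc}\subseteq A$ induces an isomorphism $U(L_{\bc})\cong A$. Consequently, $L_{\bc}$ has cohomological dimension one, and $L_{\bc}/[L_{\bc},L_{\bc}]\cong I/I^2$ has dimension $r$.
\end{proposition}

\begin{proof}
By PBW, $U(L_{\bc})$ is a free left module over $U(N)=T$, with basis the powers of $t_{\bc}$. Since $t_{\bc}-x\in T$, in $A$ we have
\[
t_{\bc}^{\,i}\in x^i+\sum_{j<i}Tx^j.
\]
So the powers of $t_{\bc}$ also form a basis of the left $T$-module $A$, and $U(L_{\bc})\to A$ is bijective.

As $L_{\bc}\subseteq I$, this isomorphism takes the augmentation ideal to $I$. The ideal $I$ is a free left $A$-module, so the cohomological dimension is at most one. The abelianization of $L_{\bc}$ is $I/I^2$, which has dimension $r$. In particular $H^1(L_{\bc},k)\neq 0$, so the cohomological dimension is exactly one.
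\end{proof}

\begin{proposition}\label{prop:presentation}
The Lie algebra $L_{r,m}$ has a presentation with the $r+m$ generators $t,y_0,\ldots,y_m$ and $w_0$, for $w\in Y\setminus\{y\}$, and the $m$ relations
\[
[t,y_i]=y_{i+1}+\sum_{j=1}^m(\ad y_j)^{p^j}(y_i),\qquad 0\leq i<m.
\]
\end{proposition}

\begin{proof}
The algebra $L_{r,m}$ is the semidirect product of a line and the free Lie algebra $N$. By \eqref{eq:action}, it is presented by $t$ and all the $w_i$, with relations
\[
w_{i+1}=[t,w_i]-\sum_{j=1}^m(\ad y_j)^{p^j}(w_i),\qquad w\in Y,\ i\geq 0.
\]
If $w\neq y$, or if $w=y$ and $i\geq m$, the relation defines $w_{i+1}$ recursively in terms of the generators in the statement. Eliminating these generators together with their defining relations gives the result.
\end{proof}

\begin{example}\label{exa:running}
Our running example is $L_{2,1}$ in characteristic two. Writing $y=y_0$ and $c=y_1$, Proposition~\ref{prop:presentation} gives the presentation \eqref{eq:char2}. In the enveloping algebra we have $[c,[c,y]]=[c^2,y]$, so the relation reads
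\[
c=[t+c^2,y].
\]
After the substitution $x=t+c^2$, it eliminates $c$ and leaves the free algebra on $x$ and $y$. This substitution is not available in the Lie algebra: the element $c^2$ is primitive, but it is not a Lie polynomial. We shall see in Example~\ref{exa:running2} that no other change of generators can replace it.
\end{example}

\section{The number of generators of a twist}\label{sec:generators}

In this section, we compute $d(L_{\bc})$. The main step, Proposition~\ref{prop:descent}, removes the last term of $\bc$.

\smallskip

We grade $A$ by giving $V$ degree one and $x$ degree \emph{zero}. This is compatible with the relations $[x,w_i]=w_{i+1}$. For a non-zero element $s\in A$, we denote by $\bar s$ its non-zero homogeneous component of highest degree, and by $\deg s$ that degree. The subalgebra $T=U(N)$ is a connected graded Hopf algebra, and $N=V\oplus[N,N]$, where $[N,N]$ is the part of $N$ of degree at least two.

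We need two known facts on primitive elements, and we recall their proofs.

\begin{lemma}\label{lem:primitives}
Let $M$ be a Lie algebra over $k$ with basis $\mathcal B$. The elements $b^{p^e}$, for $b\in\mathcal B$ and $e\geq 0$, form a basis of the space of primitive elements of $U(M)$. The commutator of two primitive elements lies in $M$.
\end{lemma}

\begin{proof}
Order $\mathcal B$. The coproduct of an ordered PBW monomial is given by the same binomial formula as in the polynomial algebra $k[\mathcal B]$. So $U(M)$ and $k[\mathcal B]$ are isomorphic as coaugmented coalgebras. The primitive elements of $k[\mathcal B]$ are the additive polynomials, which have the stated basis. For $a,b\in\mathcal B$, formula \eqref{eq:ad} gives
\[
\bigl[a^{p^e},b^{p^f}\bigr]=-(\ad a)^{p^e-1}(\ad b)^{p^f}(a)\in M.\qedhere
\]
\end{proof}

The second fact is the associative form of the lemma of Kukin and of Bryant, Kov\'acs and St\"ohr \cite{Kukin,BKS}.

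\begin{lemma}\label{lem:free}
Let $u_1,\ldots,u_\ell$ be homogeneous primitive elements of $T$, listed in order of non-decreasing degree. Suppose that no $u_i$ lies in the associative subalgebra generated by $u_1,\ldots,u_{i-1}$. Then $u_1,\ldots,u_\ell$ freely generate a free associative subalgebra of $T$.
\end{lemma}

\begin{proof}
Let $B$ be the subalgebra that they generate. It is a connected graded Hopf subalgebra of $T$. A connected graded Hopf algebra over a field is a free module over any graded Hopf subalgebra \cite[Theorem~4.4]{MM}; to match the sign conventions there, double all degrees. Thus $T$ is a free left $B$-module. Its augmentation ideal $T_+$ is free over $T$, hence over $B$. The resolution
\[
0\longrightarrow T_+\longrightarrow T\longrightarrow k\longrightarrow 0
\]
shows that $\Tor_2^B(k,k)=0$. For a connected graded algebra, this group is the space of relations in a minimal presentation. So $B$ is free on any minimal set of homogeneous generators.

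The $u_i$ form such a set. Indeed, a linear dependence modulo $B_+^2$ among those of a given degree would express the last one involved as a polynomial in its predecessors.
\end{proof}

We can now prove the main step.

\begin{proposition}\label{prop:descent}
Let $\bc=(c_1,\ldots,c_n)$ with $n\geq 1$, and let $\bc'=(c_1,\ldots,c_{n-1})$. Let $W\subseteq L_{\bc}$ be a finite-dimensional subspace that generates the associative algebra $A$, and let $E$ be a subspace of $W\cap V$. Then there is a subspace $W'\subseteq L_{\bc'}$ that generates $A$ and satisfies
\[
\dim W'\leq\dim W\qquad\text{and}\qquad E+kc_n\subseteq W'.
\]
\end{proposition}

\begin{proof}
If $c_n=0$, take $W'=W$. Assume that $c_n\neq0$, and write $c=c_n$, $q=p^n$ and $t=t_{\bc}$.

\smallskip

\emph{Step 1: leading terms.} By Lemma~\ref{lem:primitives}, we have $c^q\notin N$. So an element $\lambda t+u$, with $\lambda\in k^\times$ and $u\in N$, has degree at least $q\geq 2$. It follows that every non-zero $s\in L_{\bc}$ has positive degree, that $s\in V$ if $\deg s=1$, and that exactly one of the following holds:
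\begin{enumerate}
\item[(a)] $\bar s\in N$;
\item[(b)] $s\notin N$, $\deg s=q$, and $\bar s\in\lambda c^q+[N,N]$ for some $\lambda\in k^\times$.
\end{enumerate}
We call $s$ \emph{special} in case (b). In both cases, $\bar s$ is a primitive element of $T$.

\smallskip

\emph{Step 2: a minimal family.} Fix a basis of $E$. Call a family of non-zero elements of $L_{\bc}$ \emph{admissible} if it generates $A$, contains this basis, and has at most $\dim W$ members. A suitable basis of $W$ is admissible. Choose an admissible family $s_1,\ldots,s_\ell$ for which $\sum_i\deg s_i$ is as small as possible.

Some member lies outside $N$, because $N$ generates only $T$. Choose such a member of least degree, and subtract multiples of it from the other members outside $N$ to bring them into $N$. This raises no degree, so the family remains admissible and minimal. We may therefore assume that exactly one member lies outside $N$, and that it belongs to $t+N$. In particular, at most one member is special. We order the family by non-decreasing degree, with the basis of $E$ first.

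\smallskip

\emph{Step 3: a dependence among the leading terms.} Suppose that $\bar s_1,\ldots,\bar s_\ell$ freely generate a free associative algebra. Let $f$ be a non-constant polynomial in $\ell$ non-commuting variables. Give the $i$-th variable weight $\deg s_i$, and let $f_D$ be the component of $f$ of highest weight $D>0$. The component of $f(s_1,\ldots,s_\ell)$ of degree $D$ is $f_D(\bar s_1,\ldots,\bar s_\ell)$, which is non-zero. So the only elements of degree zero in the subalgebra generated by the $s_i$ are scalars. This is absurd, because that subalgebra contains $x$.

By Lemma~\ref{lem:free}, there is therefore a least index $i$ such that $\bar s_i$ lies in the associative subalgebra $B$ generated by $\bar s_1,\ldots,\bar s_{i-1}$. The member $s_i$ is not in the basis of $E$, since that basis is linearly independent and comes first. By the same lemma, $B$ is free on $\bar s_1,\ldots,\bar s_{i-1}$. These generators are primitive, so $B=U(M)$ as a Hopf algebra, where $M\subseteq T$ is the Lie algebra that they generate.

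\smallskip

\emph{Step 4: the element $c$ is a linear combination of the members of degree one.} Suppose that it is not. Then there is a linear map $V\to k\tau$ that sends $c$ to an indeterminate $\tau$ and kills all members of degree one. Extend it to a homomorphism of algebras
\[
\pi\colon T\longrightarrow k[\tau].
\]
The target is commutative, so $\pi$ kills $[N,N]$. Hence $\pi(\bar s_j)=0$ if $s_j$ is not special, while $\pi(\bar s_j)=\tau^q$ if $s_j$ is special.

Let $M_0$ be the span of $[M,M]$ and of those $\bar s_j$ with $j<i$ for which $s_j$ is not special. Then $\pi(M_0)=0$, and $M_0\subseteq N$ by Lemma~\ref{lem:primitives}. If one of $s_1,\ldots,s_{i-1}$ is special, with leading term $\sigma$, then $M=M_0\oplus k\sigma$. Otherwise $M=M_0$.

Let $\mathcal B_0$ be a basis of $M_0$. Since $\bar s_i$ is a primitive element of $U(M)$, Lemma~\ref{lem:primitives} gives
\begin{equation}\label{eq:expansion}
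\bar s_i=\sum_{b\in\mathcal B_0,\ e\geq0}\lambda_{b,e}\,b^{p^e}+\sum_{e\geq 0}\nu_e\,\sigma^{p^e},
\end{equation}
where the second sum is absent if $M=M_0$. Applying $\pi$, we find
\[
\pi(\bar s_i)=\sum_{e\geq0}\nu_e\,\tau^{qp^e}.
\]
If the second sum is absent, then $\pi(\bar s_i)=0$, so $s_i$ is not special. If it is present, then $s_i$ is not special because an earlier member is; thus $\pi(\bar s_i)=0$, and all the $\nu_e$ vanish. In either case $\bar s_i\in N$, and only the first sum in \eqref{eq:expansion} remains.

Extend $\mathcal B_0$ to a basis of $N$. The linear independence in Lemma~\ref{lem:primitives}, now applied to $N$, shows that $\lambda_{b,e}=0$ for $e\geq1$. Therefore $\bar s_i\in M$, that is,
\[
\bar s_i=f(\bar s_1,\ldots,\bar s_{i-1})
\]
for a \emph{Lie} polynomial $f$. We may take $f$ homogeneous of weight $\deg s_i$. The element
\[
s_i'=s_i-f(s_1,\ldots,s_{i-1})
\]
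belongs to $L_{\bc}$, because $f$ is a Lie polynomial, and it is either zero or of smaller degree than $s_i$. Replace $s_i$ by $s_i'$, or delete $s_i$ if $s_i'=0$. The result is an admissible family with a smaller sum of degrees. This contradiction proves the claim.

\smallskip

\emph{Step 5: untwisting.} Let $t+u$, with $u\in N$, be the member that lies outside $N$. Replace it by
\[
t+u-c^q=t_{\bc'}+u\in L_{\bc'}.
\]
By Step 4, $c$ lies in the span of the other members, so the new family still generates $A$. Those other members lie in $N\subseteq L_{\bc'}$. The span $W'$ of the new family has the required properties.
\end{proof}

Iterating this step reduces the count of generators to a question about $k[\partial]$-modules.

\begin{theorem}\label{thm:formula}
Let $\bc=(c_1,\ldots,c_n)$, let $C\subseteq V$ be the $k$-linear span of $c_1,\ldots,c_n$, and let $\mu$ be the least number of generators of the $k[\partial]$-module $V/k[\partial]C$. Then
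\[
d(L_{\bc})=1+\dim C+\mu.
\]
\end{theorem}

\begin{proof}
Choose a subspace $V_1\supseteq C$ of dimension $\dim C+\mu$ that generates $V$ over $k[\partial]$. Let $L'$ be the Lie algebra generated by $t_{\bc}$ and $V_1$. It contains every $c_j$, so \eqref{eq:action} shows that $L'\cap V$ is stable under $\partial$. Hence $L'$ contains $V$, and $L'=L_{\bc}$. This proves that $d(L_{\bc})\leq1+\dim C+\mu$.

Conversely, the span of a smallest generating set of $L_{\bc}$ generates $A$, by Proposition~\ref{prop:envelope}. Apply Proposition~\ref{prop:descent} $n$ times, starting with $E=0$ and adding to $E$ the term just removed each time. We obtain a subspace $W\subseteq F$ that generates $A$ and satisfies
\[
C\subseteq W\qquad\text{and}\qquad \dim W\leq d(L_{\bc}).
\]
By PBW, a proper Lie subalgebra of $F$ cannot generate $A=U(F)$. So $W$ generates the Lie algebra $F$.

Now pass to the quotient $F/[N,N]=kx\ltimes V$, in which $V$ is abelian and $x$ acts by $\partial$. The image of $W$ generates this quotient. It therefore has the form $k(x+v)\oplus W_1$, with $v\in V$ and $C\subseteq W_1\subseteq V$. The Lie subalgebra generated by this image is $k(x+v)\oplus k[\partial]W_1$, so $k[\partial]W_1=V$. It follows that $\dim W_1\geq\dim C+\mu$, and thus
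\[
d(L_{\bc})\geq\dim W\geq 1+\dim C+\mu.\qedhere
\]
\end{proof}

\begin{example}\label{exa:running2}
In the running example we have $V=k[\partial]y_0$ and $C=ky_1$. So $\dim C=1$ and $V/k[\partial]C=k$. Theorem~\ref{thm:formula} shows that the Lie algebra \eqref{eq:char2} needs three generators. Its abelianization has dimension two, so it is not free.
\end{example}

\section{Applications and examples}\label{sec:applications}

We give three applications of Theorem~\ref{thm:formula}.
\begin{enumerate}
\item In Section~\ref{sec:bourbaki}, we decide which twists are free and prove Theorem~\ref{thm:main}.
\item In Section~\ref{sec:products}, we show that Lie algebras of cohomological dimension one may need arbitrarily many generators without being free products.
\item In Section~\ref{sec:bases}, we compare bases of free Lie algebras and of free associative algebras in characteristic two.
\end{enumerate}

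\subsection{Bourbaki's question}\label{sec:bourbaki}

We first observe that nilpotent quotients cannot distinguish a twist from $F$.

\begin{proposition}\label{prop:parafree}
Every twist $L_{\bc}$ is residually nilpotent. Any homomorphism $\varphi\colon F\to L_{\bc}$ that induces an isomorphism on abelianizations is injective, and it induces isomorphisms $F/\gamma_jF\cong L_{\bc}/\gamma_jL_{\bc}$ for all $j$.
\end{proposition}

\begin{proof}
The first claim holds because $\gamma_jL_{\bc}\subseteq I^j$ and $\bigcap_jI^j=0$. By Proposition~\ref{prop:envelope}, $\varphi$ takes the free generators of $F$ to a basis of $I/I^2$. The graded algebra $\bigoplus_jI^j/I^{j+1}$ is free associative on this basis, and a free Lie algebra embeds in the corresponding free associative algebra. So $\varphi$ takes an element of $\gamma_jF\setminus\gamma_{j+1}F$ to an element of $I^j\setminus I^{j+1}$. This gives the injectivity statements. Surjectivity on the nilpotent quotients follows from surjectivity on abelianizations.
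\end{proof}

\begin{corollary}\label{cor:criterion}
The following are equivalent.
\begin{enumerate}
\item The Lie algebra $L_{\bc}$ is free.
\item $d(L_{\bc})=r$.
\item A $k$-basis of $C$ extends to a $k[\partial]$-basis of $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
The rank of a free Lie algebra is the dimension of its abelianization, so (1) implies (2). If (2) holds, there is a surjection $F\to L_{\bc}$. It is an isomorphism on abelianizations, hence injective by Proposition~\ref{prop:parafree}. So (2) implies (1).

By Theorem~\ref{thm:formula}, condition (2) says that a basis of $C$ extends to a family of $r-1$ generators of the $k[\partial]$-module $V$. This module is free of rank $r-1$, so such a family is the same thing as a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:envelope}, and the presentation in part (2) is Proposition~\ref{prop:presentation}. Since $L_{r,0}=F$, we may assume that $m\geq1$. For $\bc=(y_1,\ldots,y_m)$ we have
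\[
\dim C=m\qquad\text{and}\qquad V/k[\partial]C\cong k[\partial]/(\partial)\oplus k[\partial]^{\,r-2}.
\]
Thus $\mu=r-1$, and Theorem~\ref{thm:formula} gives $d(L_{r,m})=r+m$. Part (3) follows from Corollary~\ref{cor:criterion}. The last assertion is the case $p=2$, $r=2$, $m=1$.
\end{proof}

\begin{remark}
By Feldman's theorem \cite{Feldman}, a non-free Lie algebra of cohomological dimension one needs at least three generators. So \eqref{eq:char2} has the least possible numbers of generators and of relations.
\end{remark}

\begin{remark}
The element $t_{\bc}$ is primitive in $A=U(F)$, so the isomorphism of Proposition~\ref{prop:envelope} respects coproducts. Hence $L_{2,0},L_{2,1},L_{2,2},\ldots$ are pairwise non-isomorphic finitely presented Lie algebras whose enveloping algebras are all isomorphic as Hopf algebras. In particular, in positive characteristic the Hopf algebra $U(L)$ gives no upper bound on $d(L)$. See \cite{RU} for the isomorphism problem for enveloping algebras.
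\end{remark}

\subsection{Free products}\label{sec:products}

Stallings' proof splits a finitely generated non-cyclic group of cohomological dimension one as a free product, and proceeds by induction on the number of generators. For Lie algebras in positive characteristic, the splitting fails however many generators there are.

\begin{proposition}
For every $m\geq1$, the Lie algebra $L_{2,m}$ is not a free product of two non-zero Lie algebras.
\end{proposition}

\begin{proof}
Suppose that $L_{2,m}=L'*L''$ with both factors non-zero. The factors are residually nilpotent by Proposition~\ref{prop:parafree}, so their abelianizations are non-zero. The two dimensions add up to two, so each abelianization is a line. A Lie algebra with one-dimensional abelianization satisfies $\gamma_2=\gamma_3$. If it is also residually nilpotent, it is itself one-dimensional. Thus $L_{2,m}$ has two generators, contradicting $d(L_{2,m})=m+2$.
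\end{proof}

\subsection{Lie versus associative bases in characteristic two}\label{sec:bases}

We finish by restating the running example in terms of its defining relation.

\begin{proposition}
Let $k$ have characteristic two. The Lie polynomial
\[
\rho=c+[t,y]+[c,[c,y]]
\]
belongs to a free generating set of the free associative algebra $k\langle t,y,c\rangle$. It belongs to no free generating set of the free Lie algebra on $t,y,c$.
\end{proposition}

\begin{proof}
Put $x=t+c^2$. Then $x,y,c$ freely generate $k\langle t,y,c\rangle$. Since $\rho=c+[x,y]$, so do $x,y,\rho$. If $\rho$ belonged to a free generating set of the free Lie algebra, then the quotient by the ideal generated by $\rho$ would be free. That quotient is \eqref{eq:char2}, which is not free by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
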